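# A Short Proof of Approximate Stability under Committee Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider school choice in which each school admits students through a committee whose members rank the applicants differently. Song, Nguyen and Lin proved that a stable matching exists once capacities and rank parameters are adjusted by about twice the committee size. They construct a market equilibrium with personalized prices and random budgets, and then round it iteratively. We give a short proof that needs neither step. Brouwer's theorem, applied to an explicit map on a cube, puts weights on contracts that name a student, a school and a set of sponsoring members. Each school then rounds its own weights in a single step. The resulting bounds are slightly stronger than the original ones, and no capacity or rank parameter decreases. The same map yields their theorem for a single school.

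## 1 Introduction

Admission decisions are often made by several evaluators who disagree about the applicants. The model of Gale and Shapley [1962] leaves no room for this, since it gives each school one ranking. Song, Nguyen and Lin [2026a] keep the rankings separate. A committee member $k$ approves a student who is at least as good as her $\alpha_k$-th favorite in the admitted cohort. A matching is stable if each school $h$ has a threshold $\beta_h$ such that its admitted students have at least $\beta_h$ approvals, while students who would rather attend $h$ have at most $\beta_h$.

The benchmarks depend on the cohort, so students can be complements and a stable matching may not exist. The main theorem of Song et al. [2026a, Theorem 4.1] restores existence by perturbing the market. For a school with capacity $c_h$ and committee $K_h$, the adjusted parameters satisfy

$$|c'_h-c_h|\le 2|K_h|+1,\qquad |\alpha'_k-\alpha_k|\le 2|K_h|+2,\qquad \beta_h\le\Big\lceil \sum_{k\in K_h}\frac{\alpha_k}{c_h}\Big\rceil. \tag{1}$$

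Their proof builds an economy with random budgets and personalized prices on both sides, and finds an equilibrium by Kakutani's theorem. It then translates prices into fractional notions of support, tunes two small parameters, and rounds the whole market iteratively.

We replace this argument with two observations. First, one can treat committee members as agents, give member $k$ a quota of $\alpha_k$, and let each contract list the members who sponsor it. If everyone likes additional sponsors, each member ends up sponsoring exactly her favorite admitted students. Support then becomes a count of sponsors, and no prices are needed.

Second, one can arrange that almost all of a student's weight lies on the worst contract she holds. In effect only one school counts her, so the schools can round independently. A student who is rounded down receives her best contract instead, and each school $h$ has at most $|K_h|+1$ contracts that can be used in this way.

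The complete proof is in Section 3. Its only outside ingredients are Brouwer's theorem and elementary linear algebra.

### Related Work

The model and both theorems, with the original constants, are due to Song et al. [2026a]. Their method extends the Lindahl equilibrium with ordinal preferences [Song and Nguyen 2026; Song et al. 2026b], and a set of sponsors can be viewed as a zero-one version of their personalized prices. For Condorcet winning sets, Charikar, Ramakrishnan and Wang [2026] bypass the Lindahl equilibrium by applying Kakutani's theorem directly. They report a similar approach in a forthcoming paper of Nguyen, which we have not seen. Their note concerns one electorate and does not treat matching. We know of no other proof of (1).

Our fixed point is a variant of a fractional stable matching in a hypergraph. Aharoni and Fleiner [2003] derived the existence of such matchings from the lemma of Scarf [1967], and Biró and Fleiner [2016] allowed capacities. The case $L=1$ of Lemma 3.3 below is their existence result, and we claim no novelty for deducing it from Brouwer's theorem.

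Rounding within the support of a fractional stable solution and then resetting the capacities is the method of Nguyen and Vohra [2018]. Csáji [2025] applies it to general hypergraphs. His theorem may change the quota of any vertex, which here would let a student attend several schools. Our contributions are the encoding by sponsors and the scaling that makes the rounding local. For a single school we also use the argument of Beck and Fiala [1981], where Song et al. use a theorem of Király, Lau and Singh [2012].

## 2 Model

We follow Song et al. [2026a]. There is a set $S$ of $n\ge1$ students and a finite set $H$ of schools. School $h$ has a positive integer capacity $c_h$ and a finite committee $K_h$. The committees are disjoint, and their union is $K$. Student $i$ has a strict order $\succ_i$ on $H\cup\{\emptyset\}$ in which $\emptyset$, being unmatched, comes last. Member $k\in K_h$ has a strict order $\succ_k$ on $S$ and a *rank parameter* $\alpha_k\in\{1,\dots,c_h\}$.

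### 2.1 Acceptable Choice Set

Member $k$ *approves* student $j$ with respect to $C\subseteq S$ if she strictly prefers fewer than $\alpha_k$ students of $C$ to $j$. Equivalently, $j$ is at least as good as her $\alpha_k$-th favorite in $C$, or $|C|<\alpha_k$. We write $\mathrm{Support}^{\vec\alpha}_h(j,C)$ for the number of members of $K_h$ who approve $j$.

**Definition 2.1 (Acceptable choice set).** A set $C^*\subseteq S$ is *acceptable* for $h$ with respect to $(\vec\alpha,\beta)$ if $|C^*|=\min\{c_h,n\}$, and $\mathrm{Support}^{\vec\alpha}_h(j,C^*)$ is at least $\beta$ for $j\in C^*$ and at most $\beta$ for $j\notin C^*$.

### 2.2 Stable Matching

A *matching* $M$ assigns each student $i$ to some $M_i\in H\cup\{\emptyset\}$. The set of students assigned to $h$ is $M_h$.

**Definition 2.2 (Stable matching).** A matching $M$ is *stable* with respect to $(\vec c,\vec\alpha,\vec\beta)$ if every school $h$ satisfies $|M_h|\le c_h$ and the following conditions.

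1. *Individual rationality:* $\mathrm{Support}^{\vec\alpha}_h(i,M_h)\ge\beta_h$ for all $i\in M_h$.
2. *No blocking:* if $h\succ_j M_j$, then $|M_h|=c_h$ and $\mathrm{Support}^{\vec\alpha}_h(j,M_h)\le\beta_h$.

## 3 Multiple Schools

We prove (1) in a sharper form.

**Theorem 3.1 (Approximately stable matching).** *Every market has a matching that is stable with respect to integer parameters $(\vec c\,',\vec\alpha',\vec\beta)$ such that, for all $h\in H$ and $k\in K_h$,*

$$0\le c'_h-c_h\le 2|K_h|+1,\qquad 0\le\alpha'_k-\alpha_k\le 2|K_h|+1,\qquad 0\le\beta_h\le\Big\lfloor\sum_{k\in K_h}\frac{\alpha_k}{c_h}\Big\rfloor,$$

*and $\alpha'_k\le c'_h$.*

**Remark.** The adjustments are one-sided, so no school loses a seat and the adjusted market again satisfies $1\le\alpha'_k\le c'_h$. We do not assume $n\ge\sum_h c_h$, and we use no dummy students.

### Overview

Section 3.1 finds equilibrium weights on contracts. Section 3.2 shows that giving the students contracts of positive weight produces a stable matching, once the parameters are reset to the resulting counts. Section 3.3 chooses the contracts so that these counts are close to the original parameters.

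### 3.1 Contract Equilibrium

The *agents* are the students, the schools and the committee members. Their *quotas* are $q_i=1$, $q_h=c_h$ and $q_k=\alpha_k$.

A *contract* is a triple $e=(i,h,T)$ with $i\in S$, $h\in H$ and $T\subseteq K_h$. The members in $T$, which may be empty, are its *sponsors*. Its *parties* are $i$, $h$ and the sponsors, and we write $v\in e$ if $v$ is a party. Let $E$ be the set of all contracts.

Each agent $v$ has a strict ranking $\rhd_v$ of the contracts to which she is a party.

- A student ranks first by the school, according to $\succ_i$, and then prefers more sponsors.
- A member ranks first by the student, according to $\succ_k$, and then prefers more sponsors.
- A school prefers more sponsors.

Remaining ties are broken arbitrarily.

Fix $L\ge1$. Put $\lambda_v=L$ for students and $\lambda_v=1$ for schools and members. Given weights $x\in[0,1]^E$, the *room* that a party $v$ has for a contract $e$ is

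$$r_v(e)=q_v-\lambda_v\sum_{f\,\rhd_v\,e}x_f .$$

We will take $L=n$ for Theorem 3.1 and $L=1$ in Section 4.

**Definition 3.2 (Equilibrium).** A vector $x\in[0,1]^E$ is an *equilibrium* if

$$x_e=\max\Big\{0,\ \min_{v\in e}r_v(e)\Big\}\qquad\text{for all }e\in E. \tag{2}$$

**Lemma 3.3.** *An equilibrium exists.*

*Proof.* The right side of (2) is continuous in $x$. It lies in $[0,1]$, because a student's room is at most $1$. Brouwer's theorem says that every continuous map from $[0,1]^E$ to itself has a fixed point. ∎

Fix an equilibrium $x$. A contract $e$ is *held*, by each of its parties, if $x_e>0$. A party $v$ *limits* $e$ if $r_v(e)\le x_e$. Write $x(v)=\sum_{e\ni v}x_e$, and call a school or member *full* if $x(v)=q_v$.

**Lemma 3.4.**

- (a) *Every contract is limited by one of its parties.*
- (b) *An agent who limits $e$ holds some contract, and holds none that she ranks below $e$.*
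- (c) *If $\lambda_v=1$, then $x(v)\le q_v$, with equality if $v$ limits some contract.*
- (d) *The contracts that a student holds, other than the worst one, have total weight less than $1/L$.*

*Proof.* Part (a) is immediate from (2). Suppose that $v$ limits $e$, so that

$$0<q_v\le x_e+\lambda_v\sum_{f\,\rhd_v\,e}x_f. \tag{3}$$

Then $v$ holds some contract. If $e\rhd_v f$, then $r_v(f)\le r_v(e)-x_e\le0$, so $x_f=0$. This proves (b).

Next, if $e$ is the worst contract held by an agent $v$, then

$$0<x_e\le r_v(e)=q_v-\lambda_v\big(x(v)-x_e\big).$$

For a student this gives (d). For $\lambda_v=1$ it gives $x(v)\le q_v$, and (3) supplies the reverse inequality when $v$ limits a contract. ∎

### 3.2 Stable Matchings from an Equilibrium

The preference for more sponsors forces each member to spend her quota from the top of her ranking.

**Lemma 3.5.** *If $(i,h,T)$ is held and $k\in K_h\setminus T$, then $k$ is full, and the student $a$ of every contract held by $k$ satisfies $a\succeq_k i$.*

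*Proof.* Every party of $(i,h,T)$ holds that contract and ranks it below $(i,h,T\cup\{k\})$. By Lemma 3.4(a,b), the latter contract must be limited by $k$. Now apply Lemma 3.4(b,c) to $k$. ∎

For a full school $h$, let $\beta_h$ be the least number of sponsors of a contract held by $h$.

**Lemma 3.6.** *If $h$ is full, then every $k\in K_h$ is full, and $\beta_hc_h\le\sum_{k\in K_h}\alpha_k$.*

*Proof.* If $k$ sponsors every contract held by $h$, then $x(k)=c_h\ge\alpha_k$, so $k$ is full. Otherwise she is full by Lemma 3.5. Counting sponsors by weight gives

$$\beta_hc_h\le\sum_{i,T}|T|\,x_{(i,h,T)}=\sum_{k\in K_h}x(k)=\sum_{k\in K_h}\alpha_k.\qquad∎$$

A *selection* is a set $N$ of held contracts that contains at most one contract of each student, and exactly one of each student who limits some contract. It defines a matching $M$, in which each student attends the school of her contract in $N$, if she has one. Let $N(v)$ be the number of contracts in $N$ to which $v$ is a party. For $h\in H$ and $k\in K_h$, set

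$$
\begin{array}{llll}
c'_h=N(h), & \alpha'_k=N(k), & \beta_h\text{ as above}, & \text{if } h\text{ is full},\\[2pt]
c'_h=\max\{c_h,N(h)\}, & \alpha'_k=\alpha_k, & \beta_h=0, & \text{otherwise.}
\end{array}\tag{4}
$$

**Lemma 3.7.** *The matching of any selection is stable with respect to the parameters (4).*

*Proof.* Fix a school $h$. Clearly $|M_h|\le c'_h$. A student $j$ with $h\succ_jM_j$ limits no contract of the form $(j,h,T)$. If she is unmatched, this holds by the definition of a selection. If she is matched, she holds a contract with a worse school, and Lemma 3.4(b) applies.

Suppose that $h$ is not full. Then no student has $h\succ_jM_j$, since neither party would limit $(j,h,\emptyset)$. Individual rationality holds because $\beta_h=0$.

Now suppose that $h$ is full, so $|M_h|=c'_h$. For $k\in K_h$, let $A_k\subseteq M_h$ consist of the students whose contract in $N$ is sponsored by $k$. Then $|A_k|=\alpha'_k$. By Lemma 3.5, $k$ prefers every student of $A_k$ to every student of $M_h\setminus A_k$. Hence, with respect to $M_h$ and $\vec\alpha'$,

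$$k\text{ approves }j\iff j\succeq_k a\text{ for some }a\in A_k. \tag{5}$$

*Individual rationality.* By (5), an admitted student is approved by all sponsors of her contract. There are at least $\beta_h$ of them.

*No blocking.* Let $h\succ_jM_j$, and let $T$ be the set of members of $K_h$ who approve $j$. By (5) and $j\notin M_h$, each $k\in T$ holds a contract whose student she ranks strictly below $j$. So $(j,h,T)$ is limited neither by a sponsor nor by $j$, and it must be limited by $h$. By Lemma 3.4(b), every contract held by $h$ has at least $|T|$ sponsors. Thus $|T|\le\beta_h$. ∎

### 3.3 Rounding

**Lemma 3.8.** *If $L=n$, there is a selection $N$ such that, for every school $h$ and every $v\in\{h\}\cup K_h$,*

$$x(v)-1<N(v)<x(v)+2|K_h|+2 .$$

*Proof.* For each student who holds a contract, take the worst one she holds. Let $W_h$ be the set of those taken whose school is $h$. For $v\in\{h\}\cup K_h$, put $s_v=\sum_{e\in W_h,\,e\ni v}x_e$. By Lemma 3.4(d), the contracts not taken have total weight less than $n/L=1$. Therefore

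$$x(v)-1<s_v\le x(v). \tag{6}$$

For each school $h$, consider the polytope of all $w\in[0,1]^{W_h}$ such that $w_e=1$ whenever $x_e=1$, and

$$\sum_{e\in W_h,\,e\ni v}w_e=s_v\qquad\text{for all }v\in\{h\}\cup K_h .$$

It contains the restriction of $x$, so it has a vertex $w$. At most $|K_h|+1$ coordinates of $w$ lie strictly between $0$ and $1$. Otherwise, we could perturb those coordinates in two opposite directions while preserving these $|K_h|+1$ equations. *Keep* the contracts with $w_e>0$ and discard the rest of $W_h$. Then $v$ is a party to at least $s_v$, and fewer than $s_v+|K_h|+1$, kept contracts.

If the worst held contract $e$ of a student $i$ is discarded, give her instead her best held contract $g$, which may be $e$ itself. Call $g$ a *replacement*. We have $x_g<1$: for $g=e$ because $w_e=0$, and for $g\ne e$ by Lemma 3.4(d). On the other hand, $r_i(g)=1$, so $i$ does not limit $g$. Thus $g$ is limited by its school or by a sponsor, and by Lemma 3.4(b) it is the worst contract that this agent holds. It follows that each school $h$ is a party to at most $|K_h|+1$ replacements.

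Let $N$ consist of the kept contracts and the replacements. Every student who holds a contract has exactly one in $N$, so $N$ is a selection by Lemma 3.4(b). Finally, $s_v\le N(v)<s_v+2|K_h|+2$, and (6) gives the claim. ∎

**Proof of Theorem 3.1.** Take an equilibrium with $L=n$ and the selection of Lemma 3.8. By Lemma 3.7, its matching is stable with respect to (4). It remains to check the bounds.

- If $h$ is full, Lemma 3.6 bounds the integer $\beta_h$ and gives $x(v)=q_v$ for all $v\in\{h\}\cup K_h$. Since $N(v)$ and $q_v$ are integers, Lemma 3.8 yields $q_v\le N(v)\le q_v+2|K_h|+1$. Also $N(k)\le N(h)$.
- If $h$ is not full, then $x(h)<c_h$, so $N(h)\le c_h+2|K_h|+1$. Its rank parameters are unchanged and $\beta_h=0$. ∎

## 4 Approximate Acceptable Choice Set

For one school, Song et al. [2026a, Theorem 3.1] keep the capacity fixed and obtain $|\alpha'_k-\alpha_k|\le2\beta$, with $\beta$ bounded as in (1). This follows from the same equilibrium with a different selection.

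**Theorem 4.1.** *A single school $h$ has a set $C^*$ that is acceptable with respect to nonnegative integers $(\vec\alpha',\beta)$ satisfying*

$$\beta\le\Big\lfloor\sum_{k\in K_h}\frac{\alpha_k}{c_h}\Big\rfloor\qquad\text{and}\qquad|\alpha'_k-\alpha_k|\le\min\{2\beta,\ \beta+1\}\quad\text{for all }k\in K_h .$$

**Remark.** Here $\alpha'_k$ may be $0$, in which case $k$ approves nobody. The rounding of Song et al. permits this too, and at fixed capacity it cannot be avoided. Elkind, Lang and Saffidine [2015] give a profile in which, for every two candidates, a strict majority prefers some third candidate to both. Duplicate each voter, and take $c_h=2$ and $\alpha_k=1$. With positive rank parameters, no pair is acceptable for any $\beta\le|K_h|/2$.

We need the following form of the Beck–Fiala theorem, which is proved in Appendix A. Write $z(U)=\sum_{i\in U}z_i$.

**Lemma 4.2.** *Let $z\in[0,1]^S$ have an integer sum, and let $\beta\ge0$ be an integer. Suppose that each $i$ with $0<z_i<1$ lies in at most $\beta$ of the sets $U_k\subseteq S$, $k\in K_h$. Then some $z'\in\{0,1\}^S$ has the same sum as $z$, agrees with $z$ on its integer coordinates, and satisfies $|z'(U_k)-z(U_k)|<\beta+1$ for all $k$.*

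**Proof of Theorem 4.1.** If $n\le c_h$, take $C^*=S$, $\vec\alpha'=\vec\alpha$ and $\beta=0$. Otherwise, take an equilibrium with $H=\{h\}$ and $L=1$, and put $z_i=x(i)$. By Lemma 3.4(c), $z_i\le1$, and a student $j$ with $z_j<1$ limits nothing. Such a student exists because $z(S)=x(h)\le c_h<n$. So $h$ limits $(j,h,\emptyset)$ and is full. By Lemma 3.6, all members are full and $\beta=\beta_h$ satisfies the stated bound.

Let $b_k$ be the student whom $k$ likes least among those in the contracts she holds, and let $U_k=\{i:i\succ_kb_k\}$. If $z_j<1$ and $T=\{k:j\in U_k\}$, then only $h$ can limit $(j,h,T)$, so $|T|\le\beta$. Apply Lemma 4.2, and give each student with $z'_i=1$ any contract she holds. This is a selection $N$ with $N(h)=c_h$. By Lemma 3.7, $C^*=M_h$ is acceptable with $\alpha'_k=N(k)$.

By Lemma 3.5, $k$ sponsors every held contract of a student in $U_k$. Therefore

$$\alpha_k=z(U_k)+\theta_k,\qquad\alpha'_k=z'(U_k)+\theta'_k.$$

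Here $\theta_k\in(0,1]$ is the total weight of the contracts with both $k$ and $b_k$ as parties, and $\theta'_k\in\{0,1\}$ is the number of those contracts in $N$. Hence the integer $|\alpha'_k-\alpha_k|$ is less than $\beta+2$. This settles the case $\beta\ge1$.

If $\beta=0$, then $z_i=z'_i=1$ for all $i\in U_k$. So $\theta_k$ is an integer, and it equals $1$. Then $z_{b_k}=1$, and $k$ sponsors every contract that $b_k$ holds. Thus $\theta'_k=1$ and $\alpha'_k=\alpha_k$. ∎

## 5 Conclusion

Stability under committee preferences can be read off an ordinary fractional stability problem once contracts record their sponsors. Scaling the students' constraints separates the rounding by school and makes all adjustments nonnegative.

Like the original proof, ours establishes existence only. It relies on a fixed point, and the number of contracts is exponential in the committee size. We leave open whether a matching as in Theorem 3.1 can be found in polynomial time.

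## Appendix A: Proof of Lemma 4.2

This lemma is not used for Theorem 3.1.

Start with $w=z$. Let $F$ be the set of coordinates with $0<w_i<1$, and suppose that it is nonempty. Since $w$ has an integer sum, $|F|\ge2$. Call $U_k$ *large* if $|U_k\cap F|\ge\beta+2$, and let $\ell$ be the number of $k$ for which $U_k$ is large. If $\ell\ge1$, then $|F|\ge\beta+2$ and $\ell(\beta+2)\le\beta|F|$, so

$$|F|-\ell\ \ge\ \frac{2|F|}{\beta+2}\ \ge\ 2 .$$

Thus $\ell+1<|F|$, whether or not $\ell=0$. Some nonzero direction supported on $F$ therefore preserves the total sum and the sum on every large set. Move $w$ in this direction until a coordinate in $F$ reaches $0$ or $1$, and repeat.

The set $F$ shrinks at each step, so the process ends at a vector $z'\in\{0,1\}^S$. The sum on $U_k$ is constant as long as $U_k$ is large. Afterwards, at most $\beta+1$ of its coordinates change, each by less than $1$ overall. Hence $|z'(U_k)-z(U_k)|<\beta+1$. ∎
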